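\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H_\infty}
\newcommand{\G}{\Gamma}
\newcommand{\Sg}{\Sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title[A criterion for the trace Hardy inequality]{A geometric criterion for the trace Hardy inequality on the Euclidean space with a cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all cuts $\Sg$ in a Lipschitz hypersurface $\G\subset\R^d$ for which the jump across $\Sg$ satisfies the $L^p$ trace Hardy inequality with the distance weight. The criterion involves only coverings by balls: in each ball, $\G\setminus\Sg$ must be quantitatively larger or quantitatively smaller than a set of dimension $d-p$. For $p=2$ this replaces the sufficient condition of Dauge, Jex and Lotoreichik by a necessary and sufficient one. We also enlarge their weight for general cuts, with a constant independent of the cut, and we treat unbounded cuts. As an application, we characterize the open sets that support the classical Hardy inequality.
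\end{abstract}
\maketitle

\section{Introduction}

For a non-empty closed set $F\subset\R^d$ and $1<p<\infty$, the Hardy inequality with the distance weight reads
\begin{equation}\label{eq:classical}
\int_{\R^d}|\nabla\phi|^p\dd x\ge C\int_{\R^d\setminus F}\frac{|\phi|^p}{\dist(x,F)^p}\dd x,
\qquad\forall\,\phi\in C_0^\infty(\R^d\setminus F).
\end{equation}
Its validity depends on how $F$ compares with sets of dimension $d-p$. It holds if $F$ is uniformly $p$-fat \cite{A86,Le88,W90}, and also if the Assouad dimension of $F$ is less than $d-p$ \cite{KZ03,L17}. Unions of sets of these two kinds are treated in \cite[\S7]{L17}. In the opposite direction, Koskela and Zhong \cite{KZ03} showed that \eqref{eq:classical} forces a dichotomy in each ball $B$: either $F\cap2B$ has Hausdorff dimension above $d-p$, or $F\cap B$ has Assouad dimension below $d-p$. This necessary condition is not sufficient. For $p=d$ the inequality is characterized through uniform perfectness, see \cite{KS10}. For $p<d$ the characterizations known to us test capacities on arbitrary compact sets or unions of Whitney balls \cite{M11,LS14}.

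Dauge, Jex and Lotoreichik \cite[Thm.~2.2]{DJL21} found a trace version for functions that jump across an open part $\Sg$ of a closed Lipschitz hypersurface $\G$. They proved that
\begin{equation}\label{eq:DJL}
\int_{\R^d}|\nabla u|^2\dd x\ge C(\Sg)\int_\Sg w\,|[u]|^2\dd\sigma,
\qquad w(x)=\int_{\G\setminus\overline\Sg}\frac{\dd\sigma(y)}{|x-y|^d}.
\end{equation}
They also showed that $w$ dominates the inverse distance to $\partial\Sg$ when $\G\setminus\Sg$ is a $(d-1)$-set, and noted that this assumption excludes cuts with an inward cusp.

The jump $[u]$ lies in a fractional Sobolev space, so work on fractional Hardy inequalities bears on this problem. There are sufficient conditions for thick and for thin zero sets \cite{DV14,IMV24}, a capacitary characterization \cite{DV15}, and an equivalence with a local inequality on a hyperbolic filling \cite{EK24}. Recently, Hardy inequalities valid for arbitrary zero sets were obtained by replacing the distance with capacitary quantities \cite{CX26,CF26,H26}. To our knowledge, none of these works gives a geometric condition that is both necessary and sufficient for the distance weight when the critical dimension is positive.

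Our main result, Theorem~\ref{thm:main}, is such a condition. Every small ball centred on $\G\setminus\Sg$ has to pass one of two tests: a lower bound on a Hausdorff content, or an upper bound on a single covering number. Which test is passed may change freely with the centre and the radius. The condition can be viewed as a finite-scale form of the Koskela--Zhong dichotomy that is strong enough to have a converse. It shows, for example, that for $p=2$ an inward power cusp destroys the inequality in $\R^3$, but not in $\R^d$ with $d\ge4$.

On the way we strengthen \eqref{eq:DJL} itself. In Theorem~\ref{thm:weight} the surface measure in $w$ is replaced by a Hausdorff content, and the constant no longer depends on $\Sg$. Cuts in an unbounded Lipschitz graph are characterized in Theorem~\ref{thm:graph}, and the sets $F$ satisfying \eqref{eq:classical} in Theorem~\ref{thm:classical}. We do not address the values of the best constants.

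Several ingredients come from earlier work. Comparing averages along chains of balls centred on the zero set is standard \cite{DV14,L17}, and trees are used for capacitary weights in \cite{CF26}. The necessity proof quantifies the test function argument of \cite{KZ03}. It uses the device of multiplying by a small power of the distance, known from \cite{L08}.

\subsection*{Organization of the paper}
Section~\ref{sec:setting} contains the statements and examples. Two estimates relating the space to the hypersurface are given in Section~\ref{sec:Sobolev}. The results for bounded cuts are proved in Section~\ref{sec:bounded}. Section~\ref{sec:appl} contains the applications, and Section~\ref{sec:unbounded} deals with unbounded cuts.

\section{Setting of the problem and the main results}\label{sec:setting}

\begin{hyp}\label{hyp}
The hypersurface $\G$ is the connected boundary of a bounded Lipschitz domain $\Omega_+\subset\R^d$, $d\ge2$. The cut $\Sg\subset\G$ is relatively open, and both $\Sg$ and $F:=\G\setminus\Sg$ are non-empty.
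\end{hyp}

Let $\sigma$ be the surface measure on $\G$, and put $\rho(x):=\dist(x,F)$ for $x\in\R^d$. The intrinsic and Euclidean metrics of $\G$ are equivalent. Hence on $\Sg$ the function $\rho$ is comparable to both the geodesic and the Euclidean distance to $\partial\Sg$, with constants depending only on $\G$.

We write $W^{1,p}_\Sg$ for the Sobolev space of functions that may jump across $\Sg$ only, and $[u]$ for the jump. The definition is given in Section~\ref{sec:Sobolev}. It covers the spaces $H^1(\R^d\setminus\overline\Sg)$ of \cite{DJL21}.

By $\B_r(x)$ we denote the \emph{closed} ball of radius $r$ about $x$, and by $\dim_H$ the Hausdorff dimension. The Hausdorff content of dimension $\lambda\ge0$ is
\[
\cH^\lambda(K):=\inf\Big\{\sum_jr_j^\lambda\colon K\subset\bigcup_j\B_{r_j}(x_j)\Big\}.
\]
It is monotone and subadditive. It is positive for $\lambda<\dim_HK$ and zero for $\lambda>\dim_HK$.

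\begin{dfn}\label{def}
Let $F\subset\R^d$ be closed, $\kappa\ge0$ and $\eps\in(0,\frac12]$. A ball $\B_r(z)$ with $z\in F$ is called
\begin{itemize}
\item \emph{$(\kappa,\eps)$-thick} if $\cH^{\kappa+\eps}(F\cap\B_{3r}(z))\ge\eps r^{\kappa+\eps}$;
\item \emph{$(\kappa,\eps)$-thin} if, for some $\delta\in[\eps,\frac12]$, the set $F\cap\B_r(z)$ can be covered by at most $\frac12\delta^{-\kappa}$ balls of radius $\delta r$ centred in $F$.
\end{itemize}
We say that $F$ \emph{avoids the dimension $\kappa$ at small scales} if there are $\eps$ and $r_\star>0$ such that every ball $\B_r(z)$ with $z\in F$ and $0<r<r_\star$ is $(\kappa,\eps)$-thick or $(\kappa,\eps)$-thin. If one can take $r_\star=\infty$, we say that $F$ avoids $\kappa$ \emph{at all scales}.
\end{dfn}

\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp} and let $1<p\le d$. There is a constant $C>0$ such that
\begin{equation}\label{eq:main}
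\int_{\R^d}|\nabla u|^p\dd x\ge C\int_\Sg\frac{|[u]|^p}{\rho^{\,p-1}}\dd\sigma,
\qquad\forall\,u\in W^{1,p}_\Sg,
\end{equation}
if and only if $F$ avoids the dimension $d-p$ at small scales and $\dim_HF>d-p$.
\end{thm}

The second result needs no condition on the cut.

\begin{thm}\label{thm:weight}
Assume Hypothesis~\ref{hyp}. Let $1<p<\infty$, $\lambda\ge0$ and $\lambda>d-p$. There is a constant $C=C(\G,p,\lambda)>0$, independent of $\Sg$, such that for all $u\in W^{1,p}_\Sg$
\[
\int_{\R^d}|\nabla u|^p\dd x\ge C\int_\Sg w_\lambda\,|[u]|^p\dd\sigma,
\qquad w_\lambda(x):=\int_0^\infty\frac{\cH^\lambda(F\cap\B_r(x))}{r^{\lambda+p}}\dd r.
\]
\end{thm}

\begin{remark}\label{rem}
(i) Let $p=2$. Since $\sigma\le C\cH^{d-1}$ on $\G$, the weight in \eqref{eq:DJL} satisfies
\[
w(x)\le d\int_0^\infty\frac{\sigma(F\cap\B_r(x))}{r^{d+1}}\dd r\le Cw_{d-1}(x)\le Cw_\lambda(x)
\]
for $d-2<\lambda\le d-1$. The last step holds because only radii $r_j\le r$ are needed to compute the content of a subset of $\B_r(x)$. Thus Theorem~\ref{thm:weight} contains \eqref{eq:DJL}.

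(ii) For $p>d$ we may take $\lambda=0$, and then $w_0=\rho^{1-p}/(p-1)$. In this range \eqref{eq:main} therefore holds for every cut.

(iii) If $\cH^\lambda(F\cap\B_{3r}(z))\ge cr^\lambda$ with $\lambda>\kappa$, then $\B_r(z)$ is $(\kappa,\eps)$-thick for all $\eps\le\min\{c,\lambda-\kappa,\frac12\}$. Indeed, $\sum(r_j/r)^{\kappa+\eps}\ge\min\{1,\sum(r_j/r)^\lambda\}$ for any cover. In particular, a bound $\sigma(F\cap\B_{3r}(z))\ge cr^{d-1}$ implies thickness for $\kappa=d-p$.

(iv) Connectedness of $\G$ is assumed for convenience. In general, Proposition~\ref{prop:trace} below holds on each component of $\G$ with the same proof, and both theorems apply componentwise.
\end{remark}

\begin{example}
(i) If $F$ is a $(d-1)$-set, that is, $\sigma(F\cap\B_r(z))$ is comparable to $r^{d-1}$ for $z\in F$ and small $r$, then all small balls are thick. This is the case covered by \cite{DJL21}.

(ii) If $p=d$, no ball is thin. The criterion then asks for a uniform lower bound on a content of some positive dimension, which is a known description of uniformly perfect sets \cite{JV96}.
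\end{example}

\begin{example}[The inward cusp]
Let $p=2$, $d\ge3$ and $\gamma>1$. Suppose that near the origin $\G$ is the hyperplane $\R\times\R^{d-2}$ and
\[
F=\{(t,y)\colon t\ge0,\ |y|\le t^\gamma\},
\]
while $\Sg$ has Lipschitz boundary elsewhere. Then \emph{\eqref{eq:main} holds if and only if $d\ge4$.}

Let $d=3$ and $z=(r,0)$. The set $F\cap\B_r(z)$ contains a segment of length $2r$, so covering it takes at least $1/\delta$ balls of radius $\delta r$. The set $F\cap\B_{3r}(z)$ is covered by $Cr^{1-\gamma}$ balls of radius $r^\gamma$, so its content of dimension $1+\eps$ is at most $Cr^{1+\gamma\eps}$. For any fixed $\eps$ and small $r$, the ball is therefore neither thin nor thick.

Let $d\ge4$. Small balls centred outside a fixed neighbourhood of the origin are thick. For $z=(t,y)\in F$ near the origin and small $r$, put $b=(t+r)^\gamma$. If $b\le r/16$, then $16$ balls of radius $r/8$ centred on the axis of the cusp cover $F\cap\B_r(z)$. Since $16\le\frac12 8^{d-2}$, the ball is thin. If $b>r/16$, then $F\cap\B_{3r}(z)$ contains
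\[
\{(t',y')\colon t+r\le t'\le t+2r,\ |y'|\le b,\ |y'-y|\le r\}.
\]
This set has measure at least $cr^{d-1}$, so the ball is thick.

In both cases $F$ has Hausdorff dimension $d-1$ in every ball centred on it. Local dimensions thus cannot tell the two cases apart.
\end{example}

\section{The Sobolev space and the jump across a cut}\label{sec:Sobolev}

Put $\Omega_-:=\R^d\setminus\overline{\Omega_+}$. For $u=u_+\oplus u_-\in W^{1,p}(\Omega_+)\oplus W^{1,p}(\Omega_-)$, the gradient is taken separately in $\Omega_\pm$. The jump $[u]:=u_+|_\G-u_-|_\G\in L^p(\G)$ depends continuously on $u$.

\begin{dfn}\label{def:space}
The space $W^{1,p}_\Sg$ is the closure in $W^{1,p}(\Omega_+)\oplus W^{1,p}(\Omega_-)$ of
\[
\mathcal C_\Sg:=\big\{u\in C_0^\infty(\overline{\Omega_+})\oplus C_0^\infty(\overline{\Omega_-})\colon[u]=0\text{ on }F\big\}.
\]
\end{dfn}

The space $H^1(\R^d\setminus\overline\Sg)$ of \cite[Def.~3.1]{DJL21} depends only on $\overline\Sg$. It equals $W^{1,2}_\Sg$ once $\Sg$ is normalized to be the relative interior of its closure. We use this normalization only when comparing with \cite{DJL21}.

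By mollification,
\begin{equation}\label{eq:test}
\phi|_{\Omega_+}\oplus0\in W^{1,p}_\Sg
\end{equation}
for every Lipschitz function $\phi$ with compact support in $\R^d\setminus F$.

\begin{prop}\label{prop:trace}
There is $C=C(\G,p)$ such that for all $u\in\mathcal C_\Sg$
\[
\int_\G\int_\G\frac{|[u](x)-[u](y)|^p}{|x-y|^{d+p-2}}\dd\sigma(x)\dd\sigma(y)\le C\int_{\R^d}|\nabla u|^p\dd x.
\]
\end{prop}

\begin{proof}
Let $B$ be an open ball containing $\overline{\Omega_+}$. Since $\G$ is connected, both $\Omega_+$ and $B\cap\Omega_-$ are bounded connected Lipschitz domains. On such a domain $\Omega$, the trace is bounded from $W^{1,p}(\Omega)$ to $W^{1-1/p,p}(\partial\Omega)$ by Gagliardo's theorem \cite[\S1.5.1]{Gr85}. Apply this to $u_\pm$ minus its mean over the respective domain, and use the Poincar\'e inequality. This gives the claim with $u_\pm|_\G$ in place of $[u]$. The triangle inequality completes the proof.
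\end{proof}

The next estimate lets us pass from a trace inequality to an inequality in the surrounding space.

\begin{prop}\label{prop:bulk}
There are $r_0,C>0$, depending only on $\G$ and $p$, such that
\[
\int_{\R^d\setminus F}\frac{|\phi|^p}{\rho^p}\dd x\le C\int_{\R^d}|\nabla\phi|^p\dd x+C\int_\Sg\frac{|\phi|^p}{\rho^{\,p-1}}\dd\sigma
\]
for all $z\in F$ and all Lipschitz functions $\phi$ with support in $\B_{r_0}(z)\setminus F$.
\end{prop}

\begin{proof}
By compactness of $\G$, there are $r_0$ and $L$ with the following property. In suitable orthonormal coordinates with origin $z$, there is an $L$-Lipschitz function $g$ on $\R^{d-1}$ whose graph contains $\G\cap\B_{2r_0}(z)$, and whose graph over $\{|x'|\le r_0\}$ lies in $\G$.

Write $x\in\B_{r_0}(z)$ as $x=y+te_d$ with $y=(x',g(x'))\in\G$. A point of $F$ nearest to $x$ lies in $\B_{2r_0}(z)$, and hence on the graph. Therefore $|t|\le(1+L)\rho(x)$. Since $\rho(y)\le\rho(x)+|t|$, we get
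\begin{equation}\label{eq:dist}
\rho(y)+|t|\le(3+2L)\rho(x).
\end{equation}
Put $h(t):=\phi(y+te_d)$ and split $h=h(0)+(h-h(0))$. The one-dimensional Hardy inequality $\int_\R|h-h(0)|^p|t|^{-p}\dd t\le(\frac p{p-1})^p\int_\R|h'|^p\dd t$ gives
\[
\int_\R\frac{|h(t)|^p}{(\rho(y)+|t|)^p}\dd t\le C\int_\R|h'|^p\dd t+C\,\frac{|\phi(y)|^p}{\rho(y)^{p-1}}.
\]
The last term is absent if $y\in F$, because then $h(0)=0$. Integrate over $|x'|\le r_0$, and use \eqref{eq:dist} and $\dd x'\le\dd\sigma$.
\end{proof}

\section{The criterion for a bounded cut}\label{sec:bounded}

The proofs rest on three lemmas. We state the first two on a general regular set, since they will be used again in Sections~\ref{sec:appl} and~\ref{sec:unbounded}.

Let $X\subset\R^d$ be closed, with $D:=\diam X\in(0,\infty]$, and put $\Delta_r(x):=X\cap\B_r(x)$. Let $n>0$, and let $\sigma$ be a Borel measure on $X$ such that
\[
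c_-r^n\le\sigma(\Delta_r(x))\le c_+r^n\qquad\text{for }x\in X\text{ and all finite }r\in(0,8D].
\]
Fix $1<q<\infty$ and a real number $\kappa<n$, and define
\begin{align*}
E(f)&:=\iint_{X\times X}\frac{|f(x)-f(y)|^q}{|x-y|^{2n-\kappa}}\dd\sigma(x)\dd\sigma(y),\\
E_r(f)&:=r^{\kappa-2n}\iint_{|x-y|\le r}|f(x)-f(y)|^q\dd\sigma(x)\dd\sigma(y).
\end{align*}
By Fubini's theorem, for every $R>0$,
\begin{equation}\label{eq:scales}
\int_0^\infty E_r(f)\frac{\dd r}r+\sum_{k\in\mathbb Z}E_{2^{-k}R}(f)\le CE(f).
\end{equation}

A set is called \emph{$r$-separated} if its distinct points are at distance greater than $r$. Let $Z\subset X$ be $r$-separated with $r\le2D$, and let $a\in\{2,4\}$. The sets $\Delta_{ar}(z)$, $z\in Z$, have overlap bounded in terms of $d$. Writing $\langle f\rangle_\Delta$ for the mean of $f$ over $\Delta$, we get from Jensen's inequality
\begin{equation}\label{eq:Poincare}
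\sum_{z\in Z}r^{\kappa-n}\int_{\Delta_{ar}(z)}\big|f-\langle f\rangle_{\Delta_{ar}(z)}\big|^q\dd\sigma\le CE_{8r}(f).
\end{equation}

Let $F\subset X$ be closed and non-empty, and put $\rho:=\dist(\cdot,F)$. We call $f$ \emph{admissible} if it is continuous on $X$, has compact support and vanishes on $F$. Replacing $f$ by $(|f|-t)_+$ does not increase $E(f)$. By monotone convergence as $t\downarrow0$, it suffices to prove the next two lemmas under the assumption
\begin{equation}\label{eq:reduction}
f\ge0\text{ is continuous, with compact support in }X\setminus F.
\end{equation}
Finally, put
\[
\theta_\lambda(x,r):=\frac{\cH^\lambda(F\cap\B_r(x))}{r^\lambda},\qquad
w_\lambda(x):=\int_0^\infty\theta_\lambda(x,r)\,r^{\kappa-n}\frac{\dd r}r.
\]
The function $\theta_\lambda$ is upper semicontinuous, hence measurable. For $X=\G$, $n=d-1$ and $\kappa=d-p$, this $w_\lambda$ is the weight of Theorem~\ref{thm:weight}.

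\begin{lem}\label{lem:weight}
Let $\lambda\ge0$ and $\lambda>\kappa$. Then
\[
\int_Xw_\lambda|f|^q\dd\sigma\le CE(f)
\]
for all admissible $f$, with $C$ independent of $F$.
\end{lem}

\begin{proof}
Assume \eqref{eq:reduction}. Fix a non-empty compact set $K\subset F$ and a finite $R>0$ with $\diam K\le R\le2D$.

\emph{Step 1: a tree.} For $k\ge0$ put $r_k:=2^{-k}R$, and let $Z_k$ be a maximal $r_k$-separated subset of $K$. The vertices of generation $k$ are the pairs $v=(k,z)$ with $z\in Z_k$, and we write $r_v:=r_k$, $z_v:=z$. Generation $0$ consists of a single vertex $o$. For $v\ne o$ choose a parent $\hat v$ in the previous generation with $|z_v-z_{\hat v}|\le r_{\hat v}=2r_v$. The number of children of a vertex is bounded in terms of $d$.

Let $K_v$ be the set of limits of the centres along infinite descending paths that start at $v$. Then $K_v\subset\B_{2r_v}(z_v)$, and $K_v$ is the union of the sets $K_{v'}$ over the children $v'$ of $v$. Moreover $K_o=K$. Indeed, for $y\in K$, the set of vertices with $|z_v-y|\le2r_v$ meets every generation and is closed under taking parents. By K\"onig's lemma it contains an infinite path, whose centres converge to $y$. It follows that the sets $K_v$ of any one generation cover $K$.

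Put $\mu_v:=r_v^{\kappa-\lambda}\cH^\lambda(K_v)$ and $\beta:=2^{\kappa-\lambda}<1$. By the above and by subadditivity of the content,
\begin{equation}\label{eq:mu}
\mu_v\le2^\lambda r_v^\kappa,\qquad\mu_v\le\beta\sum_{v'\text{ child of }v}\mu_{v'}.
\end{equation}

\emph{Step 2: the averages.} Let $\Delta_v:=\Delta_{4r_v}(z_v)$ and $a_v:=\langle f\rangle_{\Delta_v}$, and define
\[
S:=\sum_v\mu_va_v^q,\qquad T:=\sum_vr_v^{\kappa-n}\int_{\Delta_v}|f-a_v|^q\dd\sigma.
\]
By \eqref{eq:reduction}, only finitely many $a_v$ are non-zero, so $S<\infty$. By \eqref{eq:Poincare} and \eqref{eq:scales}, $T\le CE(f)$. Since $\Delta_v\subset\Delta_{\hat v}$, Jensen's inequality and the first bound in \eqref{eq:mu} give
\[
\sum_{v\ne o}\mu_v|a_v-a_{\hat v}|^q\le C\sum_{v\ne o}r_{\hat v}^{\kappa-n}\int_{\Delta_{\hat v}}|f-a_{\hat v}|^q\dd\sigma\le CT.
\]
The second bound in \eqref{eq:mu} and Minkowski's inequality now yield
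\[
S^{1/q}\le\Big(\beta\sum_{v\ne o}\mu_va_{\hat v}^q\Big)^{1/q}\le\beta^{1/q}S^{1/q}+CT^{1/q}.
\]
Hence $S\le CT$, and consequently
\begin{equation}\label{eq:tree}
\sum_v\mu_vr_v^{-n}\int_{\Delta_v}f^q\dd\sigma\le C(S+T)\le CE(f).
\end{equation}

\emph{Step 3: the weight.} Let $x\in X$ and $r_{k+1}<r\le r_k$. If $v$ is of generation $k$ and $K_v$ meets $\B_r(x)$, then $|x-z_v|\le3r_k$, so $x\in\Delta_v$. By subadditivity,
\begin{equation}\label{eq:pointwise}
\int_0^R\cH^\lambda(K\cap\B_r(x))\,r^{\kappa-n-\lambda}\frac{\dd r}r\le C\sum_v\mu_vr_v^{-n}\mathbf 1_{\Delta_v}(x).
\end{equation}
Multiply by $f^q$, integrate, and apply \eqref{eq:tree}. The constants do not depend on $K$ or $R$.

If $D=\infty$, take $K=F\cap\B_{R/2}(z_0)$ with a fixed $z_0\in F$ and let $R\to\infty$. The claim follows by monotone convergence. If $D<\infty$, take $K=F$ and $R=2D$. The content in \eqref{eq:pointwise} is then constant for $r\ge D$. So the missing integral over $(2D,\infty)$ is at most a constant times the integral over $(D,2D)$, and the claim follows again.
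\end{proof}

Lemma~\ref{lem:weight} controls $f$ on thick balls. On thin balls, we bound the contribution of one scale by a small multiple of the contribution of a larger scale. This multiple is absorbed after integration over all scales, so the arrangement of the two kinds of balls plays no role.

\begin{lem}\label{lem:suff}
Let $0\le\kappa<n$. Assume one of the following.
\begin{itemize}
\item[(A)] $D<\infty$, $F$ avoids the dimension $\kappa$ at small scales, and $\dim_HF>\kappa$.
\item[(B)] $D=\infty$ and $F$ avoids the dimension $\kappa$ at all scales.
\end{itemize}
Then there is $C$ such that, for all admissible $f$,
\[
\int_{X\setminus F}|f|^q\rho^{\kappa-n}\dd\sigma\le CE(f).
\]
\end{lem}

\begin{proof}
Assume \eqref{eq:reduction}. Take $\eps$ and $r_\star$ from Definition~\ref{def}, with $r_\star\le D$ in case (A) and $r_\star=\infty$ in case (B). Put $\lambda:=\kappa+\eps$ and $\tau:=\eps^m$, where the integer $m\ge1$ will be chosen at the end. Constants $C_m$ may depend on $m$, while constants $C$ do not.

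\emph{Step 1: iterating the alternative.} We claim that for $z\in F$ and $0<r<r_\star$ at least one of the following holds.
\begin{itemize}
\item[(a)] $\cH^\lambda(F\cap\B_{6r}(z))\ge\eps(\tau r)^\lambda$.
\item[(b)] $F\cap\B_r(z)$ is covered by at most $2^{-m}(\eps\tau)^{-\kappa}$ balls of radius $\tau r$ centred in $F$.
\end{itemize}
Start with the ball $\B_r(z)$, of generation $0$. Whenever a ball of the current family is thin and has radius $t>\tau r$, replace it by the covering balls from Definition~\ref{def}, discarding those that do not meet it. The new balls belong to the next generation. The family always covers $F\cap\B_r(z)$. Radii are at least halved in each replacement, so the process stops. A new centre is within $3t/2$ of the old one, so all centres lie in $\B_{3r}(z)$.

Suppose that a final ball $\B_t(z')$ has $t>\tau r$. Then it is not thin, so it is thick. Since $\B_{3t}(z')\subset\B_{6r}(z)$, we obtain (a).

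Otherwise all final radii $t_j$ lie in $(\eps\tau r,\tau r]$. Their generations $g_j$ satisfy $t_j\ge\eps^{g_j}r$, so $g_j\ge m$. By the definition of thinness, a replacement does not increase the sum of $2^{\text{generation}}(\text{radius})^\kappa$ over the family. Thus the number $N$ of final balls satisfies
\[
N2^m(\eps\tau r)^\kappa\le\sum_j2^{g_j}t_j^\kappa\le r^\kappa,
\]
which gives (b).

\emph{Step 2: one scale.} Define
\[
J(t):=t^{\kappa-n}\int_{X\cap\{\rho\le t\}}f^q\dd\sigma,\qquad
I:=\int_0^\infty J(t)\frac{\dd t}t=\frac1{n-\kappa}\int_{X\setminus F}f^q\rho^{\kappa-n}\dd\sigma.
\]
By \eqref{eq:reduction}, $I<\infty$. Fix $r<r_\star$ and a maximal $r$-separated set $Z\subset F$. For $z\in Z$ put $\Delta_z:=\Delta_{2r}(z)$ and
\[
U_z:=\{x\in X\colon\dist(x,F\cap\B_r(z))\le\tau r\}.
\]
The sets $U_z$ cover $X\cap\{\rho\le\tau r\}$, and $U_z\subset\Delta_z\subset\{\rho\le2r\}$.

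If (a) holds at $z$, then $\theta_\lambda(x,8r)\ge\eps(\tau/8)^\lambda$ for all $x\in\Delta_z$. Hence
\[
(\tau r)^{\kappa-n}\int_{U_z}f^q\dd\sigma\le C_mr^{\kappa-n}\int_{\Delta_z}\theta_\lambda(x,8r)f^q\dd\sigma.
\]
If (b) holds at $z$, then $U_z$ is covered by the concentric balls of radius $2\tau r$, so that $(\tau r)^{\kappa-n}\sigma(U_z)\le C2^{-m}r^\kappa$. Splitting off the mean of $f$ over $\Delta_z$ and applying Jensen's inequality to it, we find
\[
(\tau r)^{\kappa-n}\int_{U_z}f^q\dd\sigma\le C2^{-m}r^{\kappa-n}\int_{\Delta_z}f^q\dd\sigma
+C_mr^{\kappa-n}\int_{\Delta_z}|f-\langle f\rangle_{\Delta_z}|^q\dd\sigma.
\]
Now sum over $z\in Z$. Bounded overlap and \eqref{eq:Poincare} give
\begin{equation}\label{eq:onescale}
J(\tau r)\le C2^{-m}J(2r)+C_mE_{8r}(f)+C_mr^{\kappa-n}\int_X\theta_\lambda(x,8r)f^q\dd\sigma.
\end{equation}

\emph{Step 3: absorption.} Integrate \eqref{eq:onescale} over $(0,r_\star)$ against $\dd r/r$. By \eqref{eq:scales} and Lemma~\ref{lem:weight},
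\[
\int_0^{\tau r_\star}J(t)\frac{\dd t}t\le C2^{-m}I+C_mE(f).
\]
In case (B) the left-hand side equals $I$. In case (A) choose $\lambda'\in(\kappa,\dim_HF)$. Then $\cH^{\lambda'}(F)>0$, and the contribution of $r\ge D$ shows that $\inf_Xw_{\lambda'}>0$. By Lemma~\ref{lem:weight},
\[
\int_{\tau r_\star}^\infty J(t)\frac{\dd t}t\le C_m\int_Xf^q\dd\sigma\le C_mE(f).
\]
In both cases $I\le C2^{-m}I+C_mE(f)$. Choosing $m$ with $C2^{-m}\le\frac12$ proves the lemma.
\end{proof}

The third lemma goes in the opposite direction and concerns an arbitrary closed set.

\begin{lem}\label{lem:nec}
Let $1<p\le d$ and $A\ge1$. There is $\eps=\eps(d,p,A)\in(0,\frac12]$ with the following property. Let $F\subset\R^d$ be closed, $\rho=\dist(\cdot,F)$, $z\in F$ and $r>0$. Assume that
\begin{equation}\label{eq:local}
\int_{\R^d\setminus F}|\phi|^p\rho^{-p}\dd x\le A\int_{\R^d}|\nabla\phi|^p\dd x
\end{equation}
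for all Lipschitz $\phi$ with support in $\B_{3r}(z)\setminus F$. Then $\B_r(z)$ is $(d-p,\eps)$-thick or $(d-p,\eps)$-thin.
\end{lem}

\begin{proof}
By translation and scaling we may take $z=0$ and $r=1$. We write $\B_t:=\B_t(0)$. In this proof, constants depend only on $d$ and $p$. Let $N\ge2A$ be an integer, to be fixed below, and put
\[
\kappa:=d-p,\qquad\eps:=2^{-Np},\qquad\lambda:=\kappa+\eps\in(0,d).
\]
Then $N\eps\le1$ and $\eps A^{1/p}\le\frac12$.

Assume that $\B_1$ is not thick. By compactness, $F\cap\B_3$ is covered by the interiors of finitely many balls $\B_{t_j}(x_j)$, each meeting $F$, with $\sum_jt_j^\lambda<\eps$. In particular $t_j<1$. The set $G:=\bigcup_j\B_{2t_j}(x_j)$ therefore has Lebesgue measure $|G|\le C\eps$. Define
\[
\psi(x):=\min\Big\{1,\ (3-|x|)_+,\ \min_j\Big(\frac{|x-x_j|}{t_j}-1\Big)_+\Big\}.
\]
This Lipschitz function has support in $\B_3\setminus F$ and equals $1$ on $\B_2\setminus G$. Almost everywhere,
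\[
|\nabla\psi|^p\le\mathbf 1_{\B_3}+\sum_jt_j^{-p}\mathbf 1_{\B_{2t_j}(x_j)}.
\]
Since $\rho\le3$ on $\B_3$ and $\rho\le3t_j$ on $\B_{2t_j}(x_j)$, it follows that
\[
\int_{\R^d}\rho^\eps|\nabla\psi|^p\dd x\le C\Big(1+\sum_jt_j^\lambda\Big)\le C.
\]
Apply \eqref{eq:local} to $\phi=\psi\rho^{\eps/p}$. Using $|\nabla\rho|\le1$, we get
\[
\|\psi\rho^{\eps/p-1}\|_{L^p}\le A^{1/p}\|\rho^{\eps/p}\nabla\psi\|_{L^p}+\frac{\eps A^{1/p}}p\|\psi\rho^{\eps/p-1}\|_{L^p}.
\]
The last term is finite and can be absorbed. Hence $\int_{\B_2\setminus G}\rho^{\eps-p}\dd x\le CA$.

Put $\rho_N:=\max\{\rho,2^{-N}\}$. On $\B_2\setminus G$ we have $\rho_N^{-p}\le2^{N\eps}\rho^{\eps-p}\le2\rho^{\eps-p}$. On $G$ we have $\rho_N^{-p}\le2^{Np}=1/\eps$. Therefore
\begin{equation}\label{eq:truncated}
\int_{\B_2}\rho_N^{-p}\dd x\le CA,
\end{equation}
with a constant independent of $N$.

For $1\le k\le N$, let $n_k$ be the cardinality of a maximal $2^{-k}$-separated subset of $F\cap\B_1$. The balls of radius $2^{-k}$ about its points cover $F\cap\B_1$. The balls of half that radius are disjoint and lie in $\B_2\cap\{\rho\le2^{-k}\}$. Summing a geometric series and using \eqref{eq:truncated}, we obtain
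\[
\sum_{k=1}^Nn_k2^{-k\kappa}\le C\int_{\B_2}\sum_{k=1}^N2^{kp}\mathbf 1_{\{\rho\le2^{-k}\}}\dd x\le C\int_{\B_2}\rho_N^{-p}\dd x\le C_0A,
\]
where $C_0=C_0(d,p)\ge1$. Now fix $N\ge2C_0A$. Then $n_k\le\frac122^{k\kappa}$ for some $k\le N$. Thus $\B_1$ is thin, with $\delta=2^{-k}\in[\eps,\frac12]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Take $X=\G$, $n=d-1$, $q=p$ and $\kappa=d-p$. Then $2n-\kappa=d+p-2$ and $\kappa-n=1-p$. For $u\in\mathcal C_\Sg$ the jump $[u]$ is admissible, and the inequality follows from Lemma~\ref{lem:weight} and Proposition~\ref{prop:trace}. A general $u\in W^{1,p}_\Sg$ is the limit of a sequence in $\mathcal C_\Sg$ whose jumps converge almost everywhere. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency follows exactly as in the preceding proof, with Lemma~\ref{lem:suff}\,(A) in place of Lemma~\ref{lem:weight}.

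Conversely, assume \eqref{eq:main}. Apply it to the functions \eqref{eq:test} and combine the result with Proposition~\ref{prop:bulk}. This gives \eqref{eq:local}, with a single constant $A$, for all $z\in F$ and $r\le r_0/3$. By Lemma~\ref{lem:nec}, $F$ avoids the dimension $d-p$ at small scales.

Suppose that $\dim_HF\le d-p$. Then no ball is thick, so all small balls centred in $F$ are thin. Cover $F$ by finitely many such balls, and refine the cover $m$ times using thinness. We obtain a finite cover by balls $\B_{t_j}(x_j)$, with $x_j\in F$, such that $\sum_jt_j^{d-p}\le C2^{-m}$ and $\max_jt_j\le C2^{-m}$. The functions
\[
\psi_m(x):=\min\Big\{1,\ \min_j\Big(\frac{|x-x_j|}{t_j}-2\Big)_+\Big\}
\]
vanish near $F$, converge to $1$ pointwise on $\Sg$, and satisfy $\int|\nabla\psi_m|^p\dd x\le C2^{-m}$. As $\Omega_+$ is bounded, \eqref{eq:test} shows that $\psi_m|_{\Omega_+}\oplus0\in W^{1,p}_\Sg$. By \eqref{eq:main} and Fatou's lemma, $\int_\Sg\rho^{1-p}\dd\sigma=0$. This is impossible, since $\Sg$ is open and non-empty. Hence $\dim_HF>d-p$.
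\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Application to heat propagation and $\delta'$-interactions}

The two applications in \cite[\S5]{DJL21} carry over to the present class of cuts. Let $\mathsf A_\Sg$ be the self-adjoint operator in $L^2(\R^d)$ associated with the form $\|\nabla u\|_{L^2}^2$ on $W^{1,2}_\Sg$. It generates the heat flow with an insulating cut. For a real function $\omega\in L^\infty(\Sg)$, let $\mathsf A_{\omega,\Sg}$ be the operator with a $\delta'$-interaction, associated with the form $\|\nabla u\|_{L^2}^2-\int_\Sg\omega|[u]|^2\dd\sigma$ on the same domain.

\begin{prop}
Assume Hypothesis~\ref{hyp}.
\begin{itemize}
\item[(i)] Let $F$ satisfy the criterion of Theorem~\ref{thm:main} with $p=2$, and let $C$ be the constant in \eqref{eq:main}. Then $\mathsf A_{\omega,\Sg}\ge0$ whenever $\omega\le C/\rho$. Moreover, for all $u\in L^2(\R^d)$,
\[
\int_0^\infty\int_\Sg\frac{|[e^{-t\mathsf A_\Sg}u]|^2}\rho\dd\sigma\dd t\le\frac1{2C}\|u\|^2_{L^2}.
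\]
\item[(ii)] For $\lambda>d-2$ there is $c=c(\G,\lambda)>0$ such that, for every cut, $\mathsf A_{\omega,\Sg}\ge0$ whenever $\omega\le c\,\cH^\lambda(F)$.
\end{itemize}
\end{prop}

\begin{proof}
The spectral theorem gives $\int_0^\infty\|\nabla e^{-t\mathsf A_\Sg}u\|_{L^2}^2\dd t\le\frac12\|u\|_{L^2}^2$, so (i) follows from \eqref{eq:main}. For (ii), use Theorem~\ref{thm:weight} and the bound $w_\lambda\ge\cH^\lambda(F)\int_{\diam\G}^\infty r^{-\lambda-2}\dd r$.
\end{proof}

\subsection{Application to the classical Hardy inequality}

Here $F$ need not lie in a hypersurface.

\begin{thm}\label{thm:classical}
Let $F\subsetneq\R^d$ be closed and non-empty, $\rho=\dist(\cdot,F)$, $1<p\le d$ and $p<q<\infty$. The following statements are equivalent.
\begin{itemize}
\item[(i)] The Hardy inequality \eqref{eq:classical} holds with some $C>0$.
\item[(ii)] $F$ avoids the dimension $d-p$ at all scales.
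\item[(iii)] There is $C$ such that, for all Lipschitz $f$ with compact support in $\R^d\setminus F$,
\[
\int_{\R^d\setminus F}\frac{|f|^q}{\rho^p}\dd x\le C\iint_{\R^d\times\R^d}\frac{|f(x)-f(y)|^q}{|x-y|^{d+p}}\dd x\dd y.
\]
\end{itemize}
\end{thm}

\begin{proof}
By mollification, (i) extends to Lipschitz functions with compact support in $\R^d\setminus F$. Hence (i) implies (ii) by Lemma~\ref{lem:nec}. Next, (ii) implies (iii) by Lemma~\ref{lem:suff}\,(B) with $X=\R^d$, $n=d$ and $\kappa=d-p$.

Assume (iii), and let $f$ be as there, with $0\le f\le1$. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla f|$. We use the pointwise estimate
\[
|f(x)-f(y)|\le C|x-y|\big(M(x)+M(y)\big),
\]
valid for almost all $x,y$; see \cite{Ha96}. We also have $|f(x)-f(y)|\le1$. By symmetry and the maximal theorem, the double integral in (iii) is at most
\[
C\int_{\R^d}\int_0^\infty\frac{\min\{1,tM(x)\}^q}{t^{p+1}}\dd t\dd x\le C\int_{\R^d}M^p\dd x\le C\int_{\R^d}|\nabla f|^p\dd x.
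\]
We finish with Maz'ya's truncation argument \cite{M11}. For $\phi\in C_0^\infty(\R^d\setminus F)$ and $k\in\mathbb Z$, take $f=\min\{1,(2^{-k}|\phi|-1)_+\}$. Since $f=1$ where $|\phi|\ge2^{k+1}$, we obtain
\[
\int_{\{2^{k+1}\le|\phi|<2^{k+2}\}}\frac{|\phi|^p}{\rho^p}\dd x\le4^pC\int_{\{2^k<|\phi|<2^{k+1}\}}|\nabla\phi|^p\dd x.
\]
Summation over $k$ gives (i).
\end{proof}

\section{Generalization to unbounded cuts}\label{sec:unbounded}

Now let $\G$ be the graph of a Lipschitz function $g\colon\R^{d-1}\to\R$, and let $\Omega_\pm$ be the regions above and below it. Let $\Sg\subsetneq\G$ be relatively open and non-empty, and put $F:=\G\setminus\Sg$. The distance $\rho$ and the space $W^{1,p}_\Sg$ are defined as before.

\begin{thm}\label{thm:graph}
Let $1<p\le d$. In this setting, \eqref{eq:main} holds with some $C>0$ if and only if $F$ avoids the dimension $d-p$ at all scales. The conclusion of Theorem~\ref{thm:weight} also remains valid.
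\end{thm}

\begin{proof}
Proposition~\ref{prop:trace} holds for a hyperplane: apply the trace theorem on the two half-spaces, and remove the term $\|u\|_{L^p}^p$ by scaling. The bi-Lipschitz map $(x',t)\mapsto(x',t+g(x'))$ transfers the estimate to $\G$. Sufficiency and the weighted inequality now follow as in Section~\ref{sec:bounded}, from Lemmas~\ref{lem:suff}\,(B) and~\ref{lem:weight}.

The proof of Proposition~\ref{prop:bulk} applies with the global chart $g$, for every $r_0$ and with a constant independent of $r_0$. Hence \eqref{eq:main} implies \eqref{eq:local} with a single constant for all $z\in F$ and $r>0$. Necessity follows from Lemma~\ref{lem:nec}.
\end{proof}

For the cones of \cite[Thm.~6.1]{DJL21}, the set $F$ is a $(d-1)$-set at all scales, so every ball is thick. In the following example the outcome is decided at large scales.

\begin{example}[A periodically perforated hyperplane]
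Let $p=2$, $\G=\R^{d-1}\times\{0\}$ and $m\in\{0,\dots,d-1\}$. Let $F$ be the union of the closed discs in $\G$ of radius $\frac14$ centred at the points of $\mathbb Z^m\times\{0\}$. Then \emph{\eqref{eq:main} holds if and only if $m\ne d-2$.}

Balls of bounded radius are uniformly thick, and for $m=d-1$ so are all balls. Let $m<d-2$. If $\delta r\ge1$, then $F\cap\B_r(z)$ is covered by $C\delta^{-m}$ balls of radius $\delta r$ centred in $F$. Fixing a small $\delta$, we see that all large balls are thin.

Let $m=d-2$, and fix any $\eps$. For $r\ge1$ we have $\cH^{m+\eps}(F\cap\B_{3r}(0))\le Cr^m$, so $\B_r(0)$ is not thick for large $r$. By comparing $m$-dimensional volumes, a cover of $F\cap\B_r(0)$ by balls of radius $\delta r$ has at least $((r-C)/(\delta r+C))^m$ elements. For large $r$ this exceeds $\frac12\delta^{-m}$ for all $\delta\in[\eps,\frac12]$, so the ball is not thin either.

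The case $m=0$, $d\ge3$ is the penny-shaped hole of \cite[\S6]{DJL21}.
\end{example}

\end{document}
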